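\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.1in}}
\newcommand{\ds}{d_{\rm SPR}}
\newcommand{\dt}{d_{\rm TBR}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cK}{{\cal K}}

\title{A $(2+\varepsilon)$-Approximation Algorithm for Unrooted SPR Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lateral gene transfer and recombination can give different genes of the same species different phylogenetic trees, and these trees are usually inferred without a root. A standard measure of the difference between two such trees is their unrooted subtree prune and regraft (uSPR) distance, which is NP-hard to compute. The best published approximation ratio is~6. It is obtained by approximating the tree bisection and reconnection (TBR) distance and simulating each TBR move by two SPR moves. In this paper, we give a deterministic polynomial-time algorithm that achieves a ratio of $2+\varepsilon$ for every fixed $\varepsilon>0$. In fact, the number of SPR moves it outputs is at most $2+\varepsilon$ times the TBR distance, and the constant~2 in this stronger guarantee is optimal. The algorithm places consistent probabilities on the leaves of small exact search trees. The analysis divides the difference between two forests into {\em keys} and shows that their deficits almost cancel.
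\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that we infer one phylogenetic tree for a set $X$ of species from one gene, and a second tree from another gene. If genetic material has passed between lineages, the two trees may differ. One such event detaches a subtree and attaches it elsewhere; this is a {\em subtree prune and regraft} (SPR) move. The fewest moves that turn one tree into the other is called the rSPR distance if the trees are rooted, and the uSPR distance if they are not.

Most inference methods produce unrooted trees, and many of them explore the space of trees by SPR moves. The uSPR distance is therefore used both to detect lateral gene transfer and to study the inference methods themselves \cite{BH06,H08,WM19}.

Both distances are NP-hard to compute \cite{BS05,H08}. Hein {\em et al.}~\cite{H96} introduced agreement forests in 1996 and used them to propose a 3-approximation algorithm for SPR distance. Allen and Steel~\cite{AS01} then showed that agreement forests of unrooted trees do not characterize this distance. They characterize the {\em tree bisection and reconnection} (TBR) distance, which can be half as large. For rooted trees, Bordewich and Semple~\cite{BS05} repaired the characterization. A series of algorithms followed, from the ratio~5 of Bonet {\em et al.}~\cite{B06} to the ratio~2 of Olver {\em et al.}~\cite{O23} and of Chen, Machida, and Wang~\cite{CMW16}.

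For unrooted trees, the ratio~3 claimed in 1996 has not been recovered. To our knowledge, the best published bound is~6. It follows by doubling the ratio~3 for TBR distance, due to Whidden and Zeh~\cite{WZ09} (see also \cite{CFS15}). Since finding a smallest agreement forest is MAX SNP-hard~\cite{H96}, doubling a ratio for TBR distance cannot give ratios arbitrarily close to~2 unless ${\rm P}={\rm NP}$.

More is known when the distance is small. Bonet and St.~John~\cite{BS10} proved that uSPR distance is fixed-parameter tractable. Whidden and Matsen~\cite{WM19} gave a practical exact algorithm, which uses a lower bound called the replug distance. They also gave evidence that uSPR distance has no characterization by agreement forests.

In this paper, we achieve a ratio of $2+\varepsilon$ for uSPR distance. Our analysis has some resemblance to that of Chen, Machida, and Wang~\cite{CMW16}. They consider local structures called {\em keys}, and compare the cost of a key with a lower bound along every root-leaf path of an exact search tree. A key is {\em good} if its cost is at most twice the bound, and {\em fair} if the excess is at most~1. Fair keys can be combined without the excess accumulating.

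We borrow these terms, but our keys are different. In the unrooted problem, a block of an agreement forest may cost two moves. Such a block uses up the whole factor~2, so we cannot afford to cut it when we are in doubt. We therefore let a linear program weight the root-leaf paths of the search trees, and we define keys from {\em pairs} of paths. Every connected family of our keys is fair. Small families are good, because otherwise an exchange would improve one of the two paths. In large families, the excess is negligible. The linear program is of the type introduced by Sherali and Adams~\cite{SA90}, restricted to locally optimal solutions.

The running time is $f(\varepsilon)\,|X|^{O(1)}$, where $f$ is doubly exponential in a polynomial of $1/\varepsilon$. So the algorithm is not practical. We do not know whether a ratio of 2 or less can be achieved.

Section~\ref{sec:prob} defines the problem and states the main theorems. Section~\ref{sec:def} divides the input into small parts, and Section~\ref{sec:search} builds search trees for them. Section~\ref{sec:key} introduces keys. Section~\ref{sec:find} completes the algorithm and its analysis.

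\section{The uSPR Distance Problem and the Main Theorems}\label{sec:prob}
A {\em phylogeny} on $X$ is an unrooted tree whose leaf set is $X$ and whose other vertices have degree~3. Let $n=|X|$. A {\em cherry} is a pair of leaves with a common neighbor, called its {\em center}. For a phylogeny $T$ and a nonempty $A\subseteq X$, the {\em span} $T[A]$ is the smallest subtree of $T$ containing $A$. Suppressing its vertices of degree~2 gives $T|A$.

An {\em SPR move} chooses an edge $\{u,v\}$ such that $v$ is not a leaf. It deletes the edge, suppresses $v$, subdivides an edge of the component that contained $v$, and joins the new vertex to $u$. We call the new vertex $v$ again, and say that the end $v$ of the edge has been {\em moved}. A {\em TBR move} may move both ends of one edge. The corresponding distances are denoted by $\ds$ and $\dt$.

\medskip
{\sf The uSPR Distance Problem:} Given phylogenies $T_1$ and $T_2$ on $X$, find a shortest sequence of SPR moves that transforms $T_1$ into $T_2$.
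\medskip

A nonempty set $A\subseteq X$ is {\em agreeing} if $T_1|A=T_2|A$, up to an isomorphism fixing the leaves. A {\em forest on} $Y\subseteq X$ is a partition of $Y$ into agreeing sets, called {\em blocks}, whose spans are pairwise vertex-disjoint in $T_1$ and also in $T_2$. An {\em agreement forest} is a forest on $X$. Allen and Steel~\cite{AS01} proved that a smallest agreement forest has $\dt(T_1,T_2)+1$ blocks, and that
\begin{equation}\label{eq:AS}
\dt(T_1,T_2)\le \ds(T_1,T_2)\le 2\dt(T_1,T_2).
\end{equation}

Fix an arbitrary leaf $\rho$ and root both trees at $\rho$. The {\em top} of a subtree is its vertex nearest to $\rho$. An agreeing set $A$ is {\em straight} if $A\cup\{\rho\}$ is agreeing, and {\em twisted} otherwise. For example, $\{a,b,c\}$ is twisted if $T_1$ displays the quartet $\rho a|bc$ and $T_2$ displays $\rho b|ac$. A block containing $\rho$ is straight. Let $t(F)$ be the number of twisted blocks of a forest $F$.

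The next lemma adapts the usual construction of moves from a forest \cite{AS01,BS05}. A similar saving for an end that need not move appears in \cite{WM19}.

\begin{lemma}\label{lem:moves}
Given an agreement forest $F$, we can find in polynomial time a sequence of at most $|F|-1+t(F)$ SPR moves that transforms $T_1$ into $T_2$.
\end{lemma}
\begin{proof}
By induction on $|F|$. If $|F|=1$, then $T_1=T_2$. Otherwise, let $B$ be the block containing $\rho$, and let $A\ne B$ be a block whose span in $T_2$ is nearest to $T_2[B]$. The path between these two spans meets no other span. In $T_2|(A\cup B)$, one edge separates $A$ from $B$. It is attached to an edge of $T_2|A=T_1|A$, or to the only leaf of $A$; call this the {\em target} on $A$. Define the target on $B$ likewise.

Let $e$ be the edge of $T_1$ between the top of $T_1[A]$ and its parent. It lies in no span and separates $T_1[A]$ from $T_1[B]$. If $A$ is straight, the lower end of $e$ is already at the target on $A$, because $\rho\in B$. Otherwise, we move it there. Next, we move the upper end of $e$ to the target on $B$. If $B=\{\rho\}$, this means moving it onto the edge at $\rho$, and no move is needed if $e$ is that edge.

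Now $A\cup B$ is agreeing, and in both trees its span avoids the spans of the other blocks. So merging $A$ and $B$ gives an agreement forest of the new pair, in which $A\cup B$ is straight. Consider another block $D$. If $D$ is above $e$, then $T_1|(D\cup\{\rho\})$ is clearly unchanged. If $D$ is below $e$, then the path from $T_1[D]$ to $\rho$ first runs to $T_1[A]$, both before and after the moves, so $T_1|(D\cup\{\rho\})$ is again unchanged. Hence $|F|+t(F)$ has dropped by at least the number of moves made.
\end{proof}

The pair $(T_1,T_2)$ is {\em reduced} if $T_1\ne T_2$ and the trees have no common cherry. The following theorem is the main step, and Sections~\ref{sec:def} through~\ref{sec:find} prove it.

\begin{theorem}\label{th:forest}
Given a reduced pair $(T_1,T_2)$ and $\varepsilon\in(0,1]$, we can find, in deterministic time $f(\varepsilon)n^{O(1)}$, an agreement forest $W$ with
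\[ |W|-1+t(W)\le(2+\varepsilon)\,\dt(T_1,T_2). \]
\end{theorem}

\begin{theorem}\label{th:main}
Given phylogenies $T_1,T_2$ on $X$ and $\varepsilon\in(0,1]$, we can find, in deterministic time $f(\varepsilon)n^{O(1)}$, a sequence of SPR moves from $T_1$ to $T_2$ whose length is at most
\[ (2+\varepsilon)\,\dt(T_1,T_2)\le(2+\varepsilon)\,\ds(T_1,T_2). \]
\end{theorem}
\begin{proof}
We may assume $T_1\ne T_2$. While there is a common cherry $\{x,y\}$, restrict both trees to the leaves other than $y$. The trees remain different. Their TBR distance does not increase, since an agreement forest restricts to an agreement forest. Apply Theorem~\ref{th:forest} and Lemma~\ref{lem:moves} to the resulting reduced pair. Then undo the deletions in reverse order, replacing $x$ by the cherry $\{x,y\}$ in every tree of the sequence. Consecutive trees still differ by one SPR move. The last inequality follows from (\ref{eq:AS}).
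\end{proof}

The replug distance lies between $\dt$ and $\ds$ \cite{WM19}, so it too is approximated within $2+\varepsilon$. The next theorem shows that the constant~2 cannot be lowered in a comparison with $\dt$, however large the distance is.

\begin{theorem}\label{th:tight}
For every $k\ge1$, there is a pair with $\dt(T_1,T_2)=k$ and $\ds(T_1,T_2)=2k$.
\end{theorem}
\begin{proof}
Let $T_1$ be a caterpillar with $4k+4$ leaves, and divide its leaves into $k+1$ consecutive groups $A$ of four. Subdivide the central edge of each $T_1|A$, and obtain $T_2$ by identifying the $k+1$ new vertices with the leaves of any binary tree. The groups form an agreement forest, so $\dt(T_1,T_2)\le k$. The tree $T_1$ has 2 cherries and $T_2$ has $2k+2$. By (\ref{eq:AS}), it suffices to show that an SPR move increases the number of cherries by at most~1.

Suppose that moving the end $v$ of $\{u,v\}$ changes the tree. The two former neighbors $a,b\ne u$ of $v$ are not both leaves, and neither are its two new neighbors other than $u$. Say $a$ is not a leaf. Only $a$ and $v$ can become new cherry centers. For $a$, this requires $b$ to be a leaf. For $v$, it requires $u$ to be a leaf. If both $b$ and $u$ are leaves, then $v$ was a center already.
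\end{proof}

\section{Basic Definitions and Notations}\label{sec:def}
From now on, $(T_1,T_2)$ is reduced. So $n\ge4$ and $d=\dt(T_1,T_2)\ge1$. Let
\[ h=\lceil 24/\varepsilon\rceil,\qquad L=60h,\qquad s=h^2. \]

A leaf is {\em plain} if it belongs to no cherry of either tree. Join two plain leaves if their neighbors are adjacent in both trees. Each component of the resulting graph is a path, and the neighbors of its leaves form a path in the same order in both trees. So it is a {\em common chain}. An {\em atom} is either the leaf set of a component with at least three leaves, or a single leaf of $X$ lying in no such component. Let $m$ be the number of atoms.

We use the following theorem of Kelk and Linz~\cite{KL20}: {\em for any family of pairwise disjoint common chains, each with at least three leaves, some smallest agreement forest keeps each of these chains within one block.} Thus the blocks of some smallest agreement forest are unions of atoms. The next lemma is a form of the linear kernel bound of \cite{AS01}.

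\begin{lemma}\label{lem:atoms}
$m\le 60d$.
\end{lemma}
\begin{proof}
By (\ref{eq:AS}), at most $2d$ SPR moves transform $T_1$ into $T_2$. Each changes the neighborhoods of at most five vertices. So we can identify the vertex sets of the two trees so that all but at most $10d$ {\em touched} vertices have the same neighbors in both. As the pair is reduced, every cherry center of $T_1$ is touched. The number of non-leaves of $T_1$ adjacent to no leaf is the number of cherries minus~2, and hence is less than $10d$.

Call a non-leaf {\em regular} if it is untouched and adjacent to exactly one leaf. At most $20d$ non-leaves are not regular. Regular vertices have degree~2 in $T_1-X$, so they form at most $20d$ maximal paths. The leaves attached to one such path are plain and lie in one component of the graph above. Hence they meet at most two atoms. Every other leaf is adjacent in $T_1$ to a touched vertex, and there are at most $20d$ such leaves.
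\end{proof}

We next divide each $T_i$ into parts. The spans of the atoms are vertex-disjoint, and at most two edges leave each of them. Contract each of these spans to a vertex; then every vertex has at most two children. While at least $L$ atoms remain, choose a lowest vertex with at least $L$ atoms among its descendants (itself included), and remove the subtree rooted there. The members of $X$ in a removed subtree form a {\em $T_i$-region}. So do the members of $X$ left at the end, if there are any.

Each region consists of fewer than $2L$ atoms. The $T_i$-regions have vertex-disjoint spans in $T_i$. They arise by deleting at most $m/L$ edges of $T_i$, none of which lies in the span of an atom. We regard a $T_1$-region and a $T_2$-region as different even if they are equal as sets.

A {\em cell} is a nonempty intersection of a $T_1$-region and a $T_2$-region. Two distinct cells are {\em adjacent} if they lie in a common region. Let $N_j(C)$ be the set of cells within distance $j$ of the cell $C$ under this adjacency. A forest is {\em admissible} if each of its blocks is a union of atoms and lies in one cell.

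Number the edges of $T_1$ as $e_1,e_2,\ldots$. For a forest $F$, let $E(F)$ be the set of edges in the spans of its blocks in $T_1$. The {\em weight} of $F$ is
\[ \omega(F)=|F|+\sum_{e_j\in E(F)}2^{-j}. \]
Weight is additive over blocks, and $|F|\le\omega(F)<|F|+1$. Moreover, $\omega(F)$ determines $E(F)$, so different forests on the same set have different weights. Let $F^*$ be the admissible agreement forest of minimum weight.

\begin{lemma}\label{lem:opt}
$F^*$ exists, and $\omega(F^*)\le d+2+2d/h$.
\end{lemma}
\begin{proof}
Take an agreement forest with $d+1$ blocks, all of them unions of atoms. For each edge deleted in forming the regions, split the block whose span contains that edge, if there is one. Since the block is agreeing, its two parts have disjoint spans in both trees. No atom is split. We obtain an admissible agreement forest with at most $d+1+2m/L$ blocks, and $m/L\le d/h$ by Lemma~\ref{lem:atoms}.
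\end{proof}

\section{Search Trees}\label{sec:search}
Let $R$ be a set of regions. A {\em plan} $\alpha$ on $R$ assigns an admissible forest $\alpha_D$ on $D$ to each cell $D$ lying in a region of $R$. We require that for each $S\in R$, the union $\alpha_S=\bigcup_{D\subseteq S}\alpha_D$ be a forest on $S$. The weight of the plan is $\omega(\alpha)=\sum_D\omega(\alpha_D)$.

A cell is {\em interior} if both of its regions belong to $R$. The union of the forests $\alpha_D$ over the interior cells is itself a forest. Indeed, two of its blocks either lie in one $T_i$-region, which belongs to $R$, or lie in different $T_i$-regions; in both cases their spans in $T_i$ are disjoint. In particular, the plans on the set of all regions are exactly the admissible agreement forests.

A plan on $R$ is {\em stable} if no plan on $R$ of smaller weight differs from it only on interior cells. The restriction of $F^*$ to any $R$ is stable. Otherwise, a lighter plan could be substituted into $F^*$, because the regions outside $R$ contain no interior cell.

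For a cell $C$, let $R(C)$ be the set of regions containing a cell of $N_s(C)$. A plan on $R(C)$ is defined on the cells of $N_{s+1}(C)$, and all cells of $N_s(C)$ are interior. We build the {\em search tree} $\Gamma_C$ by visiting the cells of $N_{s+1}(C)$ in any order and branching on all admissible forests of each. We keep only those root-leaf paths whose choices form a stable plan on $R(C)$, and we identify each remaining leaf with its plan.

There are at most $(4L)^{s+2}$ cells in $N_{s+1}(C)$, and each has at most $(2L)^{2L}$ admissible forests. So the size of $\Gamma_C$ is bounded by a function of $\varepsilon$, and stability can be tested by comparing all plans on $R(C)$.

The forest $F^*$ selects one leaf in every $\Gamma_C$, and these leaves agree wherever they overlap. We relax this selection as follows.

\medskip
{\sf The Linear Program:} For each cell $C$, choose a probability distribution $\mu_C$ on the leaves of $\Gamma_C$. For adjacent cells $C$ and $C'$, require that $\mu_C$ and $\mu_{C'}$ induce the same joint distribution of forests on the cells of $N_{s+1}(C)\cap N_{s+1}(C')$. Minimize $\sum_C\Ex_{\alpha\sim\mu_C}[\omega(\alpha_C)]$.
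\medskip

Fix an optimal solution, and let $z=\sum_C\Ex_{\alpha\sim\mu_C}|\alpha_C|$. Since $F^*$ gives a feasible solution, Lemma~\ref{lem:opt} yields
\begin{equation}\label{eq:z}
z\le d+2+2d/h.
\end{equation}

\section{Keys and Their Deficits}\label{sec:key}
Throughout this section, $P$ and $Q$ are forests on the same set $Y$. Let $W=P\wedge Q$ consist of the nonempty intersections of a block of $P$ with a block of $Q$. Subsets of agreeing sets are agreeing, and two blocks of $W$ lie in different blocks of $P$ or of $Q$. So $W$ is a forest on $Y$. Let $t=t(W)$. We want to compare $|W|+t$ with $|P|+|Q|$.

A phylogeny is determined by its quartets~\cite{SS03}. So every twisted set $I$ contains leaves $a,b,c$ such that $T_1$ displays $\rho a|bc$ and $T_2$ displays $\rho b|ac$. Fix such a triple for each twisted set, independently of $P$ and $Q$. When $I$ is a twisted block of $W$, we call $a,b,c$ its {\em marked leaves}. The vertex $v_i(I)$ of degree~3 in $T_i[\{a,b,c\}]$ is its {\em pin} in $T_i$. The leaves $b,c$ are descendants of $v_1(I)$, and $a,c$ are descendants of $v_2(I)$. Hence:
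\begin{equation}\label{eq:below}
\mbox{each marked leaf is a descendant of its pin in at least one tree.}
\end{equation}

The spans of the blocks of $W$ are disjoint. So the span of a block of $W$ contains no pin of another block, and no two pins are adjacent. If $A$ is a block of $P$ or of $Q$, then the pins in $T_i[A]$ are exactly those of the twisted blocks $I\subseteq A$.

Delete these pins from $T_i[A]$. Each edge at a pin starts a path to one of its marked leaves, and this path contains no other pin. So every resulting component contains a member of $A$. The components partition $A$ in the same way for $i=1$ and $i=2$, since the isomorphism from $T_1|A$ to $T_2|A$ maps $v_1(I)$ to $v_2(I)$. We call the parts {\em fragments}, and the component containing a fragment is its {\em territory} in $T_i$. There are $|P|+2t$ fragments of $P$, and their territories are disjoint in each tree. The same holds for the $|Q|+2t$ fragments of $Q$.

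Form a bipartite graph with the fragments of $P$ on one side and those of $Q$ on the other, joining two fragments if they share a leaf. A {\em key} of $(P,Q)$ is a component $\kappa$ of this graph. Its fragments of $P$ and its fragments of $Q$ cover the same leaves. Let $p(\kappa)$ be the number of marked leaves among them. The {\em deficit} of $\kappa$ is
\[ \delta(\kappa)=p(\kappa)-1. \]
Following \cite{CMW16}, we call a key, or a family of keys, {\em good} if its total deficit is at most~0, and {\em fair} if it is at most~1.

We will use a standard fact twice: if two subtrees of a rooted tree intersect, then the deeper of their tops lies in both.

\begin{lemma}\label{lem:count}
There are $|P|+|Q|-|W|+2t$ keys, and
\[ |W|+t=|P|+|Q|+\sum_\kappa\delta(\kappa). \]
\end{lemma}
\begin{proof}
The bipartite graph has $|P|+|Q|+4t$ vertices. A straight block of $W$ gives one edge, and a twisted block, being divided into three parts by its pin, gives three. So there are $|W|+2t$ edges.

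Order the fragments by nondecreasing depth of the tops of their territories in $T_1$. The top of a fragment's territory lies in the territory of each earlier neighbor. Territories on one side are disjoint, so each fragment has at most one earlier neighbor. The graph is therefore acyclic, which gives the number of keys. The equation follows because $\sum_\kappa p(\kappa)=3t$.
\end{proof}

Let $U_i(\kappa)$ be the union of the territories in $T_i$ of the fragments of $\kappa$. It is a subtree, because adjacent fragments share a leaf. Two distinct keys $\kappa,\kappa'$ {\em conflict} if $U_i(\kappa)$ meets $U_i(\kappa')$ for some $i$. This defines the {\em conflict graph}. We say that $\kappa$ {\em points to} $\kappa'\ne\kappa$ if the top of $U_i(\kappa)$ lies in $U_i(\kappa')$ for some $i$. Of two conflicting keys, at least one points to the other.

\begin{lemma}\label{lem:out}
Each key $\kappa$ points to at most $1-\delta(\kappa)$ keys. In particular, $\delta(\kappa)\le1$. Moreover, there are at most $3(|P|+|Q|)$ keys.
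\end{lemma}
\begin{proof}
A vertex of $T_i$ lies in at most two territories, one from $P$ and one from $Q$. So each $i\in\{1,2\}$ accounts for at most one key to which $\kappa$ points.

Let $x$ be a marked leaf of $\kappa$, belonging to $I\in W$. By (\ref{eq:below}), we can choose $i$ such that $x$ is a descendant of $v_i(I)$. Let $u$ be the child of $v_i(I)$ on the path to $x$. The path from $u$ to $x$ lies in $T_i[I]$ and contains no pin. Hence $u$ lies in the territories of both fragments containing $x$, and therefore in no territory of another key. The parent of $u$ is a pin, which lies in no territory, so $u$ is the top of $U_i(\kappa)$. Thus this $i$ accounts for no key to which $\kappa$ points.

The top $u$ determines $I$ and $x$. So different marked leaves of $\kappa$ choose different values of $i$. It follows that $p(\kappa)\le2$, and that $\kappa$ points to at most $2-p(\kappa)=1-\delta(\kappa)$ keys.

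Finally, let $K$ be the number of keys. Then $3t\le2K$. Since $t\le|W|$, Lemma~\ref{lem:count} gives $K\le|P|+|Q|+t\le|P|+|Q|+2K/3$.
\end{proof}

A connected family of $k$ keys contains at least $k-1$ conflicting pairs. So, by Lemma~\ref{lem:out}, every connected family is fair. The next lemma will remove the remaining unit of deficit from small components.

Let $\cK$ be a union of components of the conflict graph. Select the fragments of $Q$ in the keys of $\cK$, and the fragments of $P$ in all other keys. They partition $Y$. For each twisted block of $W$, unite the selected fragments containing its three marked leaves. Call the resulting partition $P'$. Define $Q'$ in the same way with $P$ and $Q$ interchanged. We say that $(P',Q')$ is obtained by {\em exchanging} $\cK$.

\begin{lemma}\label{lem:exchange}
The following hold:
\begin{enumerate}
\item $P'$ and $Q'$ are forests on $Y$, and their blocks are unions of blocks of $W$.
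\item $\omega(P')+\omega(Q')=\omega(P)+\omega(Q)$.
\item If $P'=P$, then every key in $\cK$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
No key in $\cK$ conflicts with a key outside $\cK$. So the fragments selected for $P'$ have disjoint territories in each tree. Let $H_i$ be the subgraph of $T_i$ formed by these territories, the pins, and all edges at the pins. The three edges at $v_i(I)$ enter the territories of the three selected fragments that contain the marked leaves of $I$. Hence, for both $i$, the components of $H_i$ partition $Y$ as $P'$ does.

Extend the territory of each selected fragment by its edges to pins. If the fragment comes from a block $A$, then its two extended territories are corresponding parts of $T_1[A]$ and $T_2[A]$. Since $A$ is agreeing, they are subdivisions of the same tree. The leaves of this tree are the members of the fragment and the adjacent pins, with $v_1(I)$ corresponding to $v_2(I)$. The graphs $H_1$ and $H_2$ are obtained by gluing these trees at corresponding pins, three at each pin. So corresponding components of $H_1$ and $H_2$ are subdivisions of the same tree, and all their leaves are in $Y$. They are therefore the spans of the blocks of $P'$, and these blocks are agreeing. Thus $P'$ is a forest.

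A straight block of $W$ lies in one selected fragment. A twisted block lies in three selected fragments, which have been united. The same arguments apply to $Q'$, proving Statement~1.

As $H_1$ is acyclic, $|P'|$ is the number of selected fragments minus $2t$. Each fragment of $P$ or $Q$ is selected for exactly one of $P'$ and $Q'$, so $|P'|+|Q'|=|P|+|Q|$. For the same reason, and since the edges at pins belong to all four forests, each edge of $T_1$ occurs as often in $E(P')$ and $E(Q')$ together as in $E(P)$ and $E(Q)$ together. This proves Statement~2.

If $P'=P$, then deleting the pins from $H_1$ leaves the territories of $P$. So each fragment of $Q$ in a key $\kappa\in\cK$ equals a fragment of $P$, and $\kappa$ consists of just two equal fragments. Its leaves then lie in one block of $W$. The marked leaves of one block lie in different fragments, so $p(\kappa)\le1$.
\end{proof}

\section{Finding a Good Forest}\label{sec:find}
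We now prove Theorem~\ref{th:forest}. Consider a cell $C$ and two leaves $\alpha,\beta$ of $\Gamma_C$. The keys of $(\alpha,\beta)$ are those of the pairs $(\alpha_D,\beta_D)$ with $D\in N_{s+1}(C)$. Conflict and pointing are defined among all these keys by their subtrees $U_i$, as before. Let $G$ be the resulting conflict graph. We need two observations.
\begin{itemize}
\item If $U_i(\kappa)$ meets $U_i(\kappa')$, then the two keys lie in the same $T_i$-region. So a path of length $j$ in $G$ that starts in a cell $D$ stays within $N_j(D)$.
\item Every block lies in a cell. So, for $S\in R(C)$, the conflict graph of $(\alpha_S,\beta_S)$ is the subgraph of $G$ induced by the keys in $S$.
\end{itemize}
A component of $G$ is {\em small} if it has at most $s$ keys, and {\em large} otherwise.

\subsection{The Easy Case}
\begin{lemma}\label{lem:small}
If a key in $C$ belongs to a small component of $G$, then it is good.
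\end{lemma}
\begin{proof}
Let $\cK$ be the component. Its keys lie in cells of $N_s(C)$, and these cells are interior. In each cell, exchange the keys of $\cK$ lying there, and call the results $\alpha'$ and $\beta'$. They differ from $\alpha$ and $\beta$ only on interior cells.

For each $S\in R(C)$, the keys of $\cK$ in $S$ form a union of components of the conflict graph of $(\alpha_S,\beta_S)$, and exchanging them gives $(\alpha'_S,\beta'_S)$. By Statement~1 of Lemma~\ref{lem:exchange}, these are forests and no atom is split. So $\alpha'$ and $\beta'$ are plans on $R(C)$.

Stability gives $\omega(\alpha')\ge\omega(\alpha)$ and $\omega(\beta')\ge\omega(\beta)$. By Statement~2, equality holds in both. On the union of the interior cells, $\alpha$ and $\alpha'$ are thus forests of the same weight, so $\alpha'=\alpha$. Statement~3 completes the proof.
\end{proof}

\subsection{The Hard Case}
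A large component is fair, so its average deficit is small. This is not yet enough. The distributions $\mu_C$ need not come from a single distribution on agreement forests, so there is no global conflict graph over which to average. Instead, we shift deficit between neighboring keys by a rule that every search tree can evaluate. This is a finite use of the mass-transport method; see \cite{LP16}.

For conflicting keys $\kappa,\kappa'$, let $a(\kappa,\kappa')$ be 1 if only $\kappa$ points to the other, 0 if only $\kappa'$ does, and $1/2$ if both do. Next, make each key a {\em seed} independently with probability $1/h$. Let $r(\kappa)$ be the distance in $G$ from $\kappa$ to the nearest seed if this is at most $s$, and $s+1$ otherwise. With probabilities taken over the seeds only, put
\[ b(\kappa,\kappa')=\Pr[r(\kappa')<r(\kappa)]+\tfrac12\Pr[r(\kappa')=r(\kappa)]. \]
Let $g(\kappa,\kappa')=b(\kappa,\kappa')-a(\kappa,\kappa')$ if $\kappa$ and $\kappa'$ conflict and lie in a large component. Let $g(\kappa,\kappa')=0$ for all other pairs. The values of $a$ in the two directions of an edge sum to~1, and so do those of $b$. Hence
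\begin{equation}\label{eq:anti}
g(\kappa,\kappa')=-g(\kappa',\kappa).
\end{equation}

\begin{lemma}\label{lem:shift}
Every key $\kappa$ in $C$ satisfies $\delta(\kappa)\le 2/h+\sum_{\kappa'}g(\kappa,\kappa')$.
\end{lemma}
\begin{proof}
In a small component, this follows from Lemma~\ref{lem:small}. So assume that the component is large. Then more than $s$ keys lie within distance $s$ of $\kappa$, and
\[ \Pr[r(\kappa)=s+1]\le(1-1/h)^{s}\le e^{-h}\le1/h. \]
Also, $\Pr[r(\kappa)=0]=1/h$. Whenever $1\le r(\kappa)\le s$, some neighbor $\kappa'$ has $r(\kappa')<r(\kappa)$. Summing over the neighbors, we get $\sum_{\kappa'}b(\kappa,\kappa')\ge1-2/h$.

On the other hand, every key that meets $U_i(\kappa)$ lies in the $T_i$-region $S$ containing $C$, and $\alpha_S,\beta_S$ are forests. So a vertex of $U_i(\kappa)$ still lies in at most one territory from $\alpha$ and one from $\beta$. The proof of Lemma~\ref{lem:out} therefore applies to $\kappa$ in $G$, and gives $\sum_{\kappa'}a(\kappa,\kappa')\le1-\delta(\kappa)$. Subtracting the two bounds proves the lemma.
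\end{proof}

\begin{lemma}\label{lem:expect}
For each cell $C$, draw $\alpha$ and $\beta$ independently from $\mu_C$, and let $W_C=\alpha_C\wedge\beta_C$. Then
\[ \sum_C\Ex\bigl[\,|W_C|+t(W_C)\,\bigr]\le 2\,(1+6/h)\,z. \]
\end{lemma}
\begin{proof}
For $C'\in N_1(C)$, let $\Delta(C,C')$ be the expectation, under $\mu_C\times\mu_C$, of the sum of $g(\kappa,\kappa')$ over all keys $\kappa$ in $C$ and $\kappa'$ in $C'$.

For conflicting $\kappa$ and $\kappa'$, the values $a(\kappa,\kappa')$ and $b(\kappa,\kappa')$ are determined by the keys within distance $s$ of $\kappa$ or $\kappa'$. So is whether their component is large, since this holds exactly when more than $s$ keys lie within distance $s$ of $\kappa$. The sum is therefore a function of the restrictions of $\alpha$ and $\beta$ to
\[ N_s(C)\cup N_s(C')\subseteq N_{s+1}(C)\cap N_{s+1}(C'), \]
and it is the same function whether we work in $\Gamma_C$ or in $\Gamma_{C'}$. By the constraints of the linear program, these restrictions have the same distribution under $\mu_C\times\mu_C$ and under $\mu_{C'}\times\mu_{C'}$. So (\ref{eq:anti}) gives $\Delta(C,C')=-\Delta(C',C)$, also when $C'=C$.

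Now apply Lemma~\ref{lem:count} to $(\alpha_C,\beta_C)$. Bound each deficit by Lemma~\ref{lem:shift}, and the number of keys by Lemma~\ref{lem:out}. This gives
\[ \Ex\bigl[\,|W_C|+t(W_C)\,\bigr]\le(1+6/h)\,\Ex\bigl[\,|\alpha_C|+|\beta_C|\,\bigr]+\sum_{C'\in N_1(C)}\Delta(C,C'). \]
When we sum over $C$, the terms $\Delta(C,C')$ cancel.
\end{proof}

\subsection{Summarizing the Algorithm}
For a region $S$, let $\nu_S$ be the distribution of $\alpha_S$ under $\mu_C$, where $C$ is any cell in $S$. The cells in $S$ are pairwise adjacent, so $\nu_S$ does not depend on the choice of $C$. The algorithm is as follows.
\begin{enumerate}
\item Compute the atoms. If $m\le L$, try all partitions of $X$ into unions of atoms, and return a smallest agreement forest among them.
\item Compute the regions, the cells, and the search trees $\Gamma_C$. Solve the linear program.
\item Independently for each region $S$, draw a forest on $S$ from $\nu_S$. For $i\in\{1,2\}$, let $F_i$ be the union of the forests drawn for the $T_i$-regions.
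\item Return the common refinement $W$ of the partitions $F_1$ and $F_2$.
\end{enumerate}

\noindent{\sc Proof of Theorem~\ref{th:forest}.}
A forest returned in Step~1 has $d+1$ blocks, by the theorem of Kelk and Linz. At most $d$ of them are twisted, so the required bound holds. Hence we may assume $m>L$. Then $d>h$ by Lemma~\ref{lem:atoms}, and (\ref{eq:z}) gives $z\le(1+4/h)\,d$.

We first check that $W$ is an agreement forest. On each cell, $F_1$ and $F_2$ are forests, and hence so is $W$. Two blocks of $W$ in different cells lie in different blocks of $F_i$ for both $i$. The blocks of $F_i$ have disjoint spans in $T_i$, because each $T_i$-region carries a forest and these regions have disjoint spans in $T_i$. So the two blocks of $W$ have disjoint spans in both trees.

On a cell $C$, the restrictions of $F_1$ and $F_2$ are independent, and each is distributed as $\alpha_C$ is under $\mu_C$. By Lemma~\ref{lem:expect} and $h\ge24/\varepsilon\ge24$,
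\[ \Ex\bigl[\,|W|+t(W)\,\bigr]\le2\Bigl(1+\frac6h\Bigr)\Bigl(1+\frac4h\Bigr)d\le\Bigl(2+\frac{22}{h}\Bigr)d\le(2+\varepsilon)\,d. \]

To make Step~3 deterministic, fix the forests of the regions one at a time, each time minimizing the conditional expectation of $|W|+t(W)$. This quantity is a sum over the cells, and each term depends on only two regions. So the conditional expectations can be computed exactly.

Finally, there are at most $n$ cells, each adjacent to fewer than $4L$ others, and the size of each search tree is bounded by a function of $\varepsilon$. The coefficients of the linear program have $O(n)$ bits. So the whole algorithm runs in time $f(\varepsilon)n^{O(1)}$.
\hfill$\Box$

\end{document}
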